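# Kleinian groups with simple Ford polygons are determined by their side parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jørgensen showed that a quasifuchsian once-punctured torus group is determined by the angles subtended by the sides of its Ford polygon. We prove the same in every genus, and for all geometrically finite groups with rank one cusps, provided the Ford polygons are simple. In genus at least two they are not always simple.

**Contents.** 1. Introduction. 2. Background material. 3. State integrals. 4. Triangulated hulls. 5. Invariance. 6. Rigidity. 7. Non-simplicity.

## 1. Introduction

### 1.1. Background

Let $\Gamma$ be a non-elementary, torsion-free, geometrically finite Kleinian group which has cusps, all of rank one. We write $\Lambda$ for its limit set, $\Omega$ for its domain of discontinuity, $\Pi\subset\Lambda$ for the set of parabolic points, and $\Sigma=\Omega/\Gamma$. By Ahlfors–Bers theory (see [MT98]), the marked quasiconformal deformations of $\Gamma$ are parameterized by the Teichmüller space $\mathcal T_\Sigma$.

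A *decoration* is an invariant choice of a horoball at each point of $\Pi$. It cuts $\mathbb H^3$ into Voronoi regions. The trace on $\Omega$ of the region of $p\in\Pi$ is the *Ford polygon* $F_p$. When $p=\infty$, it is the complement in $\mathbb C$ of a union of open discs centered at the other parabolic points. If there is only one cusp, those discs are bounded by the isometric circles, and the decoration plays no role.

**Definition 1.1.** The Ford polygons are *simple* if each $F_p$ is the disjoint union of two closed topological half-planes, each bounded by a periodic chain of circular arcs meeting at non-zero angles.

In this case the sides of the Ford polygons project to a graph $G\subset\Sigma$ whose complement is a union of punctured discs. Each edge $e$ of $G$ is an arc of a circle, and subtends an angle $\theta(e)$ at its center. The *side parameter* is the isotopy class of the weighted graph $(G,\theta)$, or equivalently of the dual weighted system of arcs.

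Let $\mathcal{QF}_g$ be the quasifuchsian space of the once-punctured surface of genus $g$. Let $\mathcal A_g$ be the space of filling weighted arc systems of total weight $(2g-1)\pi$ on this surface. It is homeomorphic to $\mathbb R^{6g-4}$, see [BE88]. The following result is due to Jørgensen [Jør03], and a complete proof was given by Akiyoshi, Sakuma, Wada and Yamashita [ASWY07].

**Theorem 1.2 (Jørgensen).** *Every group in $\mathcal{QF}_1$ has simple Ford polygons, and the side parameter is a homeomorphism from $\mathcal{QF}_1$ to $\mathcal A_1\times\mathcal A_1$.*

This is a counterpart of simultaneous uniformization in which the invariants can be read from finitely many circles. Its proof follows the whole Ford domain through the Farey tessellation, which also governs the canonical triangulation of the convex core, as Guéritaud proved [Gué09]. No such description is available for larger surfaces. The problem of carrying Jørgensen's theory beyond punctured torus groups was taken up by Akiyoshi [Aki06] for a manifold bounded by two punctured tori. To our knowledge, it has remained open which parts of Theorem 1.2 hold in higher genus.

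### 1.2. Results

The uniqueness part extends to all the groups considered here.

**Theorem 1.3.** *If two points of $\mathcal T_\Sigma$, each with a decoration, have simple Ford polygons and the same side parameter, then they are equal.*

Let $\mathcal U_g\subset\mathcal{QF}_g$ be the set of groups with simple Ford polygons.

**Corollary 1.4.** *For all $g\geq1$, the set $\mathcal U_g$ is open and contains the Fuchsian locus. The side parameter is a homeomorphism from $\mathcal U_g$ to an open subset of $\mathcal A_g\times\mathcal A_g$.*

The first assertion of Theorem 1.2, on the other hand, is special to the torus.

**Theorem 1.5.** *For all $g\geq2$, $\mathcal U_g\neq\mathcal{QF}_g$.*

### 1.3. Main ideas of the proof

Consider two structures as in Theorem 1.3, indexed by $i=0,1$. From the cell complex dual to the Voronoi regions we build a complex $K_i$ of ideal tetrahedra. The two complexes have the same boundary edges, and at each of them either the lengths or the dihedral angles agree. If $K_0$ and $K_1$ had the same combinatorics, the theorem would follow from the concavity of the volume, as in Rivin's work [Riv94]. But nothing is known about their interiors.

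We compare them through a state integral $\Psi_K$, a function of the lengths $x$ of the boundary edges and of a large parameter $k$. It is a Fourier transform of the partition function of Kashaev, Luo and Vartanov [KLV16].

#### 1.3.1. Equality of the state integrals

**Lemma 1.6.** *After passing to a finite index subgroup of $\Gamma$, $\Psi_{K_0}=\Psi_{K_1}$ for all $k$.*

The two structures are joined by a path in $\mathcal T_\Sigma$, along which the Ford polygons may well fail to be simple. We therefore add the same tetrahedra to $K_0$ and $K_1$, so as to fill the convex hull of a fine net of points of $\Omega$, and we follow this hull along the path. The added tetrahedra are then cancelled one at a time.

We borrow from [GHRS15] the use of regular triangulations to prove the invariance of a quantum invariant, and from [LST08] the use of finite covers to triangulate cells.

#### 1.3.2. Comparison of volumes

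Given an angle structure $\alpha$ on a complex $K$, with total angle $\varphi_e(\alpha)$ at the edge $e$, we set
$$\Phi_K(\alpha,x)=\operatorname{vol}(\alpha)+\sum_{e\text{ boundary}}\varphi_e(\alpha)\,x_e .$$

**Lemma 1.7.** *Suppose that $\Psi_K=\Psi_{K'}$ for all $k$, and that $\alpha'$ is a critical point of $\Phi_{K'}(\cdot,x)$. Then $\Phi_K(\alpha,x)\leq\Phi_{K'}(\alpha',x)$ for every angle structure $\alpha$ on $K$.*

This follows from a saddle point estimate, of the kind used for the volume conjecture of Andersen and Kashaev in [AK14, BGP23]. Applied in both directions, it replaces the concavity argument.

### 1.4. Further questions

We do not determine the image of $\mathcal U_g$ in $\mathcal A_g\times\mathcal A_g$, nor whether $\mathcal U_g$ is connected. One can also record the angles of Ford polygons which have bounded components. Our cancellation argument does not apply to them, and we do not know whether they determine the group. Finally, it would be interesting to find a proof of Theorem 1.3 which avoids state integrals.

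## 2. Background material

### 2.1. Horoballs and Ford polygons

We use the form $(u,u')=u_0u_0'-u_1u_1'-u_2u_2'-u_3u_3'$ on Minkowski space. Horoballs correspond to future null vectors, so a decoration is an equivariant family $(u_p)_{p\in\Pi}$ of such vectors. In a Möbius coordinate on the sphere, we let $N(z)$ be the null vector over $z$, normalized so that $(N(z),N(z'))=|z-z'|^2$. Then
$$F_p=\{z\in\Omega:\ (N(z),u_p)\leq (N(z),u_q)\text{ for all }q\in\Pi\}.$$

The *chart of $p$* is a coordinate in which $p=\infty$ and $(N(z),u_p)=1$. In this chart, the disc removed around $q$ has radius $(u_p,u_q)^{-1/2}$. If a side $e$ separates $F_p$ from $F_q$, then $\theta(e)$ is the angle that it sweeps around the geodesic $pq$.

Every limit point $\xi$ is parabolic or conical [BM74], and in both cases
$$\inf_{q\in\Pi}\,(N(\xi),u_q)=0. \tag{1}$$
So the closure of the Voronoi region of $p$ meets $\Lambda$ only at $p$, and this region has finitely many faces modulo the stabilizer of $p$.

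Suppose that the Ford polygons are simple. Let $v\in\Omega$ lie in at least three of them, and set $\Pi(v)=\{p: v\in F_p\}$. Put $v$ at infinity. The horoballs at the points of $\Pi(v)$ then have the same diameter, so near $v$ the $F_p$ are the Euclidean Voronoi cells of $\Pi(v)$. They all have a non-zero angle at $v$. Therefore $\Pi(v)$ is the vertex set of a convex polygon, whose angle at $p$ is $\pi$ minus the angle of $F_p$ at $v$.

### 2.2. Angle structures

Let $H$ be a finite index subgroup of $\Gamma$. A *complex* is a simplicial complex which is a union of tetrahedra, with an action of $H$ that has finitely many orbits and is free on simplices of positive dimension. Each triangle must lie in at most two tetrahedra, and is *free* if it lies in only one. An edge is a *boundary* edge if it lies in a free triangle, and is *interior* otherwise.

We also require that, from any tetrahedron with a vertex $a$, a free triangle containing $a$ can be reached by crossing triangles containing $a$. This holds if the links of the vertices are connected surfaces with non-empty boundary, and it passes to subcomplexes. All functions are $H$-invariant, and sums and products run over $H$-orbits.

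Given a function $x$ on the edges and a tetrahedron, we denote by $X_1,X_2,X_3$ the sums of $x$ over the three pairs of opposite edges.

**Lemma 2.1.** *Suppose that $X_1=X_2=X_3$ in each tetrahedron. Then, in each tetrahedron, $x_{ab}=w_a+w_b$ for some numbers $w_a$, and $w_a$ does not change across a triangle containing $a$. If moreover $x$ vanishes on the boundary edges, then $x=0$.*

*Proof.* The existence of $w$ is linear algebra. Its values at the vertices of a triangle are determined by the values of $x$ on the sides. In particular they vanish on free triangles if $x$ vanishes on the boundary edges. ∎

An *angle structure* $\alpha$ assigns angles $\alpha_1,\alpha_2,\alpha_3>0$ with sum $\pi$ to the pairs of opposite edges of each tetrahedron, in such a way that $\varphi_e(\alpha)=2\pi$ for each interior edge $e$. Its volume is the sum of $\mathcal L(\alpha_j)$ over all angles, where
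$$\mathcal L(a)=-\int_0^a\log(2\sin t)\,dt .$$
The Hessian of the volume is negative definite [Riv94].

A complex is *geometric* if it is realized equivariantly by non-degenerate ideal tetrahedra whose dihedral angles form an angle structure $\alpha$. Choose null vectors $u_a$ over the vertices, equivariantly, and define the *lengths* $x_{ab}=\frac12\log(u_a,u_b)$. In each tetrahedron the $e^{X_j}$ are proportional to the $\sin\alpha_j$. Hence $d\operatorname{vol}=-\sum_e x_e\,d\varphi_e$, and $\alpha$ is a critical point of $\Phi_K(\cdot,x)$.

The function $\mathcal L$ extends holomorphically to the strip $0<\operatorname{Re}a<\pi$.

**Lemma 2.2.** *Let $\alpha_1,\alpha_2,\alpha_3>0$ have sum $\pi$. There is a constant $c>0$, locally uniform in $\alpha$, such that for all $y\in\mathbb R^3$ with sum $0$,*
$$\sum_j\big(\operatorname{Re}\mathcal L(\alpha_j+iy_j)-\mathcal L(\alpha_j)\big)\geq c\min(|y|,|y|^2).$$

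*Proof.* The derivative of the $j$-th term is $\arg\sin(\alpha_j+iy_j)$, so the sum is $\sum_j(\pi/2-\alpha_j)|y_j|+O(1)$. After renumbering, $|y_3|=|y_1|+|y_2|$, and this equals $\alpha_2|y_1|+\alpha_1|y_2|+O(1)$.

The Hessian at $0$ is positive definite, so it remains to check that $0$ is the only critical point. At a critical point, the three numbers $\sin(\alpha_j+iy_j)$ have the same argument. By the law of cosines, the $\cos(\alpha_j+iy_j)$ are then real, so $y=0$. ∎

### 2.3. The double sine function

Let $0<\hbar<\pi/2$ and $k=1/\hbar+1/(\pi-\hbar)$. For $0<\operatorname{Re}a<\pi$, define
$$\log S(a)=\int_0^\infty\left(\frac{\sinh((\pi-2a)s)}{2\sinh(\hbar s)\sinh((\pi-\hbar)s)}-\frac{\pi-2a}{2\hbar(\pi-\hbar)s}\right)\frac{ds}{s}.$$
In the usual notation, $S(a)=S_b(Qa/\pi)$, with $Q=b+b^{-1}$ and $\hbar=\pi b/Q$. The function $S$ does not vanish in the strip, and $S(a)S(\pi-a)=1$.

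We use two known identities. The first is the hyperbolic beta integral, see [KLV16]. If $a_1,a_2,a_3,b_1,b_2,b_3$ have positive real parts and sum $\pi$, then
$$\int_{\mathbb R}\prod_{j=1}^3S(a_j+iy)S(b_j-iy)\,dy=\sqrt{\pi/k}\,\prod_{j,l=1}^3S(a_j+b_l). \tag{2}$$
The second is a Fourier transform, see [BT06, Appendix A]. For $0<\operatorname{Re}a<\pi/2$ and $w\in\mathbb R$,
$$\int_{\mathbb R}S(a+iy)S(a-iy)e^{2ikyw}dy=\sqrt{\pi/k}\;S(2a)\,S(\tfrac\pi2-a+iw)\,S(\tfrac\pi2-a-iw). \tag{3}$$

**Lemma 2.3.** *We have $\log S=-k\mathcal L+R_k$, where $\operatorname{Re}R_k$ is bounded, uniformly in $k$, on each strip $\epsilon\leq\operatorname{Re}a\leq\pi-\epsilon$, and $R_k$ converges locally uniformly as $k\to\infty$.*

*Proof.* Use the identity $1/(\sinh A\sinh B)=(\coth A+\coth B)/\sinh(A+B)$, and write $\coth t=1/t+\omega(t)$. This gives $\log S=kI+R_k$, with
$$I(a)=\int_0^\infty\left(\frac{\sinh((\pi-2a)s)}{2\sinh\pi s}-\frac{\pi-2a}{2\pi}\right)\frac{ds}{s^2},$$
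$$R_k(a)=\int_0^\infty\frac{\sinh((\pi-2a)s)}{2\sinh\pi s}\,\frac{\omega(\hbar s)+\omega((\pi-\hbar)s)}{s}\,ds .$$
Since $I''=\cot$ and $I(0)=I(\pi/2)=0$, we have $I=-\mathcal L$. The statements on $R_k$ follow from $0\leq\omega(t)\leq t/3$, from $|\operatorname{Re}\sinh z|\leq|\sinh\operatorname{Re}z|$, and from dominated convergence. ∎

## 3. State integrals

### 3.1. Definition and growth

Given positive angles $\alpha_1,\alpha_2,\alpha_3$ with sum $\pi$, and $X\in\mathbb R^3$, we set
$$B(X)=c_k\int_{y_1+y_2+y_3=0}\ \prod_{j=1}^3S(\alpha_j+iy_j)\,e^{-k(\alpha_j+iy_j)X_j}\,dy .$$
The factor $c_k$, a constant times a power of $k$, is fixed in Lemma 3.2. By Lemmas 2.2 and 2.3, the integrand decays exponentially. So $B$ is real-analytic and not identically zero. By Cauchy's theorem it does not depend on $\alpha$.

Let $K$ be a complex which admits an angle structure. For a function $x$ on its boundary edges, we define
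$$\Psi_K(x)=\int\prod_{\text{tetrahedra}}B(X_1,X_2,X_3)\prod_{e\text{ interior}}e^{2\pi kx_e}\,dx_e .$$

**Lemma 3.1.** *This integral converges absolutely. Moreover, for each angle structure $\alpha$ on $K$:*

1. *for fixed $k$, $|\Psi_K(x)|\leq C\exp\big(-k\sum_{e\text{ boundary}}\varphi_e(\alpha)x_e\big)$;*
2. *for fixed $x$, $\limsup_{k\to\infty}\frac1k\log|\Psi_K(x)|\leq-\Phi_K(\alpha,x)$, with equality if $\alpha$ is a critical point of $\Phi_K(\cdot,x)$.*

*Proof.* Use the angles of $\alpha$ in each factor. Then $B(X)=e^{-k\sum\alpha_jX_j}\tilde B(X)$, where $\tilde B$ is a Schwartz function of the differences $X_j-X_l$. The exponentials of the interior variables cancel, since $\varphi_e(\alpha)=2\pi$. By Lemma 2.1, the differences depend injectively on the interior variables. This proves the convergence and (1).

Let $\mathcal Y$ be the tangent space to the space of angle structures. By Fourier inversion,
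$$\Psi_K(x)=Ck^m\int_{\mathcal Y}\exp\Big(-k\,\Phi_K(\alpha+iy,x)+\sum R_k(\alpha_j+iy_j)\Big)dy ,$$
where $C\neq0$ and $m$ do not depend on $k$, and the sum runs over all angles. The inequality in (2) follows from Lemmas 2.2 and 2.3.

Suppose that $\alpha$ is critical. Factor out $e^{-k\Phi_K(\alpha,x)}$ and substitute $y=y'/\sqrt k$. The integrand is then dominated by $C\exp(-c\min(|y'|,|y'|^2))$. It converges to a non-zero constant times the real Gaussian $\exp(\frac12\operatorname{Hess}_\alpha\operatorname{vol}(y',y'))$. So the rescaled integral has a non-zero limit, and equality holds. ∎

*Proof of Lemma 1.7.* Apply the equality in Lemma 3.1 (2) to $K'$, and the inequality to $K$. ∎

### 3.2. Interior moves

A *2–3 move* exchanges the two triangulations of a bipyramid over a triangle. A *4–4 move* exchanges the triangulations of an octahedron around two of its diagonals. Moves are always performed on a whole $H$-orbit.

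**Lemma 3.2.** *The factor $c_k$ can be chosen so that $\Psi_K=\Psi_{K'}$ whenever $K$ and $K'$ differ by a 2–3 or 4–4 move and both admit angle structures.*

*Proof.* By absolute convergence, we can integrate first over the edge which is removed. So it suffices to treat a single bipyramid or octahedron.

For the bipyramid, this is the pentagon relation of [KLV16]. Let the three tetrahedra have angles $a_j,b_j,\pi-a_j-b_j$, for $j\in\mathbb Z/3$, the last one being at the interior edge. The condition at this edge is $\sum(a_j+b_j)=\pi$. The same boundary angles are produced by two tetrahedra, with angles $(a_j+b_{j-1})_j$ and $(a_j+b_{j+1})_j$. The fibres of this linear correspondence are the lines $(a_j+t,b_j-t)$.

We integrate along those fibres in the integral over $\mathcal Y$ above, using (2). The factors $S(a_j+b_j)$ cancel against $S(\pi-a_j-b_j)$, and the integrand of the two tetrahedra remains. So the two functions agree up to $c_k$ times a constant times a power of $k$. We choose $c_k$ to make this factor equal to $1$.

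Now perturb a regular ideal octahedron so that its equator spans a thin tetrahedron. This gives a geometric triangulation with five tetrahedra, in which both diagonals of the equator have degree three. It is related by a 2–3 move to each of the two triangulations of the 4–4 move. ∎

### 3.3. Cancellation

We say that $K\cup T$ is an *elementary extension* of a complex $K$ if $T$ is one orbit of tetrahedra, whose six edges lie in distinct orbits, and one of the following holds:

- all edges of $T$ are boundary edges of $K\cup T$;
- exactly one edge $e$ of $T$ is interior in $K\cup T$, and the opposite edge $e'$ is not in $K$.

**Lemma 3.3.** *Let $K,K'$ be complexes with the same boundary edges. Let $K\cup T$ and $K'\cup T$ be elementary extensions which also have the same boundary edges, and which both admit angle structures. Then $\Psi_K=\Psi_{K'}$ if and only if $\Psi_{K\cup T}=\Psi_{K'\cup T}$.*

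*Proof.* The angle structures restrict to $K$ and $K'$. In the first case $\Psi_{K\cup T}=\Psi_K\cdot B$, and $B$ is non-zero on a dense set.

In the second case, fix $k$ and all variables except $x_e$ and $x_{e'}$. Set
$$f(s)=e^{2\pi ks}(\Psi_K-\Psi_{K'})|_{x_e=s},\qquad\beta(s)=B(s,X_2,X_3).$$
Then
$$\Psi_{K\cup T}-\Psi_{K'\cup T}=\int f(s)\beta(s+x_{e'})\,ds .$$
We must show that $f=0$ if this vanishes for all $x_{e'}$.

By Lemma 3.1 (1), $|f(s)|\leq C(e^{ka_0s}+e^{ka_1s})$, where $a_0,a_1\in(0,\pi)$ are the angles of $T$ at $e$ in the two angle structures. Moreover $\beta(s)=O(e^{-kas})$ for every $a\in(0,\pi)$. By Fourier inversion and (3), for $0<\operatorname{Re}a<\pi$,
$$\hat\beta(a):=\int\beta(s)e^{kas}ds=Ce^{-k(\pi-a)(X_2+X_3)/2}\,S(\tfrac a2+iw)\,S(\tfrac a2-iw),$$
with $C\neq0$ and $w=(X_2-X_3)/2$. So $1/\hat\beta$ is holomorphic in the strip. By Lemma 2.3, it grows at most exponentially on closed substrips.

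Let $g$ be a Gaussian. Then $\hat g/\hat\beta$ decays like a Gaussian on closed substrips. It is therefore the transform of a function $m$ such that $m(s)=O(e^{-kas})$ for every $a\in(0,\pi)$, and $g=\beta*m$. These bounds allow us to apply Fubini's theorem, which gives $\int f(s)g(s+r)\,ds=0$ for all $r$. Letting $g$ tend to a Dirac mass, we obtain $f=0$. ∎

## 4. Triangulated hulls

### 4.1. Regular triangulations

Let $Z\subset\Omega$ be a finite union of $\Gamma$-orbits. We call its points *sites*, and the points of $Z\cup\Pi$ *vertices*. An open round disc is *empty* if it contains no vertex, and it then lies in $\Omega$.

We say that $Z$ is *admissible* if the following two conditions hold.

- In the chart of each $p\in\Pi$, there are two disjoint empty half-planes, whose boundary lines contain sites and no limit point. We call them *cusp discs*.
- Every empty disc whose closure meets $\Lambda$ lies in a cusp disc.

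Let $P\subset\mathbb H^3$ be the convex hull of the vertices. Its faces are finite ideal polygons, together with one *cusp face* for each cusp disc. A cusp face is triangulated by its *fan*, which joins $p$ to all the sites of the line.

We use a variant of the convex hull construction of [EP88, AS03]. A *weight* is an $H$-equivariant choice of a future null vector $u_a$ over each vertex $a$. A *support vector* is a vector $y$ such that $(y,u_a)\geq1$ for all $a$. The convex hull of the vertices where equality holds is a *cell* if it has dimension three.

**Lemma 4.1.** *If $Z$ is admissible, the cells are finite ideal polyhedra which tile $P$. Only finitely many $H$-orbits of cells occur as the weight ranges over a compact set.*

*Proof.* A support vector $y$ is positive on $\Lambda$. Indeed it is positive on $\Pi$. If it vanished at a conical point $\xi$, it would either be a multiple of $N(\xi)$, contradicting (1), or define an empty disc with $\xi$ on its boundary.

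The $u_a$ form a closed discrete set whose directions accumulate only on $\Lambda$. So $(y,u_a)\to\infty$, locally uniformly in $y$, and the set of support vectors is locally a polyhedron. If $u$ lies over an interior point of $P$, the function $(\cdot,u)$ attains its minimum on this set at an extreme point, and the corresponding cell contains the point. So the cells tile the interior of $P$.

It remains to show that a vertex $a$ shares a cell with only finitely many vertices, modulo its stabilizer. Otherwise, there are support vectors $y_n$, for convergent weights, with equality at $a$ and at distinct vertices $b_n\to\xi\in\Lambda\setminus\{a\}$. The $y_n$ are unbounded, since a limit would be a support vector vanishing at $\xi$. A limit of $y_n/\|y_n\|$ then defines an empty disc with $a$ and $\xi$ on its boundary. So $\xi=p$ is parabolic, and $a$ is a site.

In the chart of $p$, we can write $(y_n,N(z))=A_n|z-c_n|^2+A'_n$, with $A_n>0$. Let $z\mapsto z+\tau$ generate the stabilizer of $p$ in $H$. Comparing $a$ with $a\pm\tau$, and $b_n$ with $b_n\pm\tau$, shows that the components of $a-c_n$ and $b_n-c_n$ along $\tau$ are at most $|\tau|/2$ in absolute value. The vertices lie in a strip parallel to $\tau$, so $b_n$ is bounded. This contradicts $b_n\to p$. ∎

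A *regular triangulation* of $P$ is such a tiling whose cells are tetrahedra, and which induces the fan on each cusp face. The last condition holds if, on the boundary line of each cusp disc, the $u_a$ are the same multiple of $N(a)$.

A *2–2 move* exchanges the two triangulations of a pyramid whose base is a quadrilateral face of $P$.

**Lemma 4.2.** *Suppose that the finite faces of $P$ have at most four vertices. The following holds after replacing $H$ by a finite index subgroup.*

1. *The tiling defined by a weight which induces the fans can be refined to a regular triangulation.*
2. *Two given regular triangulations are related by a finite sequence of 2–3, 4–4 and 2–2 moves, through geometric triangulations of $P$.*

*Proof.* Write a weight as $u_a=u_a^0/h(a)$, for fixed vectors $u^0_a$. Inducing the fans is an open convex condition on $h$. In case (2), we join the two functions $h$ by a segment. By Lemma 4.1, finitely many orbits of cells occur along it.

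The stabilizer of a vertex is trivial or maximal parabolic, hence separable in $\Gamma$ [Lon87]. So, as in [LST08], we can shrink $H$ until the vertices of each of those cells lie in distinct orbits. The values of $h$ at the vertices of a cell can then be perturbed independently.

We can now apply, in each cell, the theory of regular subdivisions of a polytope [DRS10, Chapter 5]. A generic perturbation of $h$ triangulates all cells. Along a generic perturbation of the segment, the triangulation changes by finitely many bistellar flips, each supported on a minimal affinely dependent set of vertices. On a sphere, such a set consists of the five vertices of a bipyramid, or of four points on a circle. The first case gives a 2–3 move. The second gives a 4–4 move, or a 2–2 move if the four points span a face of $P$. ∎

### 4.2. A moving net

From now on we consider two structures $\Gamma_0,\Gamma_1$ as in Theorem 1.3, with graphs $G_0,G_1$. We join them by a smooth path $(\Gamma_t)$ in $\mathcal T_\Sigma$, which identifies the groups and their parabolic points.

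We will construct admissible sets $Z_t$, moving continuously, with hulls $P_t$. A subdivision of the lift of $G$ will lie in the 1-skeleton of $\partial P_t$, and cut $\partial P_t$ into *regions*, one for each cusp disc. Given a region whose cusp disc is at $p$, its *polygon* at time $t$ is the polygonal line through its boundary sites, drawn in a coordinate where $p=\infty$.

Triangulations of $\partial P_t$ are always $H$-invariant, subdivide the faces without new vertices, and contain the fans. Their triangles outside the fans are called *finite*.

**Lemma 4.3.** *There is such a family $(Z_t)$ with the following properties.*

1. *The finite faces of $P_t$ have at most four vertices, in distinct $\Gamma$-orbits. For $t=0,1$ they are triangles.*
2. *For $t=0,1$, the vertices of the subdivision lie on the sides of the Ford polygons, and the sites of each region lie in the corresponding Ford polygon. The arc between two consecutive sites of a side subtends an angle less than $\pi$. The circle through its endpoints which is orthogonal to it bounds a closed disc containing the arc and no other vertex.*
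3. *Let $\Delta$ be a triangulation of $\partial P_t$. Its finite triangles can be given positive $H$-invariant angles with the following sums: $\pi$ in each triangle; $2\pi$ at each site which is neither on $G$ nor on a cusp face; and, at each site of $G$ and in each adjacent region, the angle of the polygon at time $0$. Given a diagonal of a quadrilateral face, one can also require the two angles facing it to have a sum larger than $\pi$.*

*Proof.* **The isotopy.** Let $\Sigma_t$ be the surface at infinity of $\Gamma_t$, and let $V$ be the vertex set of $G_0$. The graphs $G_0,G_1$ are isotopic, and their edges have distinct directions at each vertex. By isotopy extension, there is a family of homeomorphisms $f_t:\Sigma_0\to\Sigma_t$, smooth outside $V$, with $f_0=\mathrm{id}$ and $f_1(G_0)=G_1$, such that:

- near each puncture, $f_t$ is a translation in coordinates where the parabolic generator is $z\mapsto z+1$;
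- near each $v\in V$, in polar coordinates of Möbius charts centered at $v$ and $f_t(v)$, we have $f_t(r,\phi)=(r,h_t(r,\phi))$, where $h_t(r,\cdot)$ is a family of diffeomorphisms which is smooth up to $r=0$.

Choose conformal metrics on $\Sigma_t\setminus f_t(V)$, depending smoothly on $t$, equal to $|dz|$ near the punctures and to $|dz|/r$ near the points of $f_t(V)$. The maps $f_t$ are uniformly bi-Lipschitz for those metrics. The edges of $f_t(G_0)$ have bounded curvature, and are asymptotic to distinct generators of the cylindrical ends.

**The sites.** Choose a small $\eta>0$, then a small $\delta>0$, and then $\varepsilon$ small compared with $(\eta\delta)^2$. The constants below may depend on $\eta$, but not on $\delta$, $\varepsilon$ or $t$.

Let $W\subset\Sigma_0$ be the compact subsurface bounded by fixed horocycles near the punctures and by the circles $r=\varepsilon$. At time $0$, the sites are the lifts of:

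- the points of $V$;
- points cutting $(G_0\cap W)\cup\partial W$ into arcs of length between $\eta\delta$ and $2\eta\delta$, including the points of $G_0\cap\partial W$;
- a maximal $\delta$-separated set of points of $W$ at distance at least $\delta$ from $G_0\cup\partial W$.

We move them by $f_t$.

**The faces.** At scale $\delta$, the surface $f_t(W)$ looks like a plane or a half-plane. The sites are uniformly separated, and are relatively dense both in it and in its boundary. So an empty disc either has radius $O(\delta)$, or stays within distance $o(\delta)$ of one component of the complement of the lift of $f_t(W)$. It follows that $Z_t$ is admissible, and that the faces of $P_t$ are of three kinds:

- the cusp faces, over the horocycles;
- the *thin triangles*, spanned by a point of $f_t(V)$ and two consecutive sites of the circle around it, where their angles are $\pi/2+O(\delta)$;
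- the *small faces*, inscribed in circles of radius $O(\delta)$.

Any triangle on the vertices of a small face has its angles bounded from below.

Take two consecutive sites of $G$ in $f_t(W)$, and the closed disc having them as a diameter. If $\eta$ is small, it misses the sites of the third family. It misses the other sites of $G$ because $G$ is almost straight at scale $\delta$. It misses the other sites of the boundary because $G$ meets the boundary at an angle $\pi/2+O(\varepsilon)$.

For an edge starting at a point of $f_t(V)$, the corresponding disc lies in $\{r\leq\varepsilon\}$. It misses the other sites of the circle $r=\varepsilon$ by a relative margin of order at least $(\eta\delta)^2$.

So all edges of the subdivision are edges of $P_t$. For $t=0,1$, the discs in (2) are close enough to those discs for the same conclusions to hold, and (2) follows.

The condition that five sites of a small face lie on a circle has codimension two. An arbitrarily small generic perturbation of the paths of the sites therefore gives (1). In this perturbation we keep the sites of the horocycles on the horocycles, and for $t=0,1$ we keep the sites of $G$ on $G$. The other properties persist.

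**The angles.** Consider a region, in a coordinate where its parabolic generator is $z\mapsto z+1$. Since $P_t$ is convex, its finite triangles are Euclidean triangles tiling the strip between its polygon and its horocycle.

We attach a number $D(e)$ to each of their edges. If a corner goes counterclockwise from $e$ to $e'$, we add $D(e')-D(e)$ to its angle. This changes neither the sum in a triangle nor the sum around an interior site.

If $e$ lies in $G$ or starts at a point of $V$, let $-D(e)$ be the total rotation of the segment $e$ between times $0$ and $t$. The sums at the sites of $G$ then become those of time $0$. So do the angles of the thin triangles at the points of $V$, which are therefore positive.

Up to $O(\delta)$, those numbers are values of one function. On the sides of the region, it is minus the rotation of the tangent. On the arcs $r=0$ at the corners, it is minus the rotation of the radial direction. This function is periodic and Lipschitz, with respect to the coordinates $(r,\phi)$ near the corners, uniformly in $t$. Extend it to a function on the region with the same properties. For each remaining edge $e$, let $D(e)$ be its value at an endpoint. All remaining angles then change by $O(\delta)$, and stay positive.

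Finally, a quadrilateral face is inscribed in a circle, so the new angles facing its diagonal have sum $\pi+O(\delta)$. One of its sides is not in $G$. Changing $D$ by a further $O(\delta)$ on this side changes exactly one of those two angles, and we can make the sum larger than $\pi$. ∎

### 4.3. Ford complexes

Let $i\in\{0,1\}$. We consider the following ideal polyhedra for $\Gamma_i$.

- Each vertex of the Voronoi decomposition of $\mathbb H^3$ gives a *central cell*, spanned by the centers of the nearest horoballs.
- Each Voronoi edge gives, in the same way, an ideal polygon. If an end of the edge is a point $v\in\Omega$, we take the *pyramid* with apex $v$ over this polygon.
- Two consecutive sites $a,b$ on a side between $F_p$ and $F_q$ give a *wedge* $pqab$.
- Given a triangulation $\Delta$ of the boundary, each finite triangle $abc$ in a region of $p$ gives a *cone* $pabc$.

The wedges and cones make sense combinatorially for any triangulation $\Delta$ of any $\partial P_t$. We denote their union by $E(\Delta)$. Let $\Delta_i$ be the unique triangulation of $\partial P_i$.

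**Lemma 4.4.** *For a suitable $H$, the union of the central cells and pyramids has a triangulation $K_i$ such that $K_i\cup E(\Delta_i)$ is a regular triangulation of $P_i$.*

*Proof.* We first check that the polyhedra tile $P_i$. The polygon of a Voronoi edge is orthogonal to the line of this edge, and the polyhedra of its two ends lie on opposite sides of it. With $v$ at infinity, the pyramids with apex $v$ lie over the Euclidean Delaunay cells of the convex polygon $\Pi(v)$, see Section 2.1. Their unmatched faces are the triangles $vpq$, one for each side ending at $v$. On the other side of such a triangle is a wedge.

Consecutive wedges lie on opposite sides of $pqa$. The face $pab$ of a wedge has a cone on its other side. The remaining faces of the cones match in pairs, except for the triangles of $\Delta_i$. So the number of polyhedra covering a generic point is constant on $P_i$, and it equals $1$ near $\partial P_i$.

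By Lemma 4.2 (1), it remains to show that this tiling comes from a weight. At the parabolic points we use the decoration. For a site $a\in F_p$, let $\hat u_a$ be the null vector over $a$ with $(\hat u_a,u_p)=1$. It does not depend on the choice of $p$. We set $u_a=M\hat u_a$, with $M$ large.

Each polyhedron $\sigma$ has a unique vector $y_\sigma$ such that $(y_\sigma,u_a)=1$ at its vertices. Since $P_i$ is convex, it suffices to check a local condition. For each interior face, and for one of its two polyhedra $\sigma$, we need $(y_\sigma,u_b)>1$ for a vertex $b$ of the other polyhedron which is not in the face.

Between two central cells, this holds by the definition of the Voronoi regions. It also holds between two pyramids with the same apex $v$, because for large $M$ the vector $y_\sigma$ lies over a point of the Voronoi edge near $v$.

For every other face we can arrange that $b$ is a site. It is then enough that $(y^\infty_\sigma,\hat u_b)>0$, where $y^\infty_\sigma$ is the limit of $y_\sigma$ as $M\to\infty$. There are four cases.

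- If $\sigma$ is a central cell, $y^\infty_\sigma$ is timelike.
- If $\sigma$ is a pyramid with apex $v$, then $y^\infty_\sigma=\hat u_v$ and $b\neq v$.
- If $\sigma$ is a wedge, then in the chart of $p$, $(y^\infty_\sigma,N(z))$ is the power of $z$ with respect to the circle of Lemma 4.3 (2).
- If $\sigma$ is a cone, it is the power of $z$ with respect to the circle of a face of $P_i$.

In each case the inequality holds. ∎

## 5. Invariance

In this section we prove Lemma 1.6. For a triangulation $\Delta$ of some $\partial P_t$, we consider the abstract complex
$$Y(\Delta)=K_0\cup E(\Delta).$$
Its free triangles are those of $\Delta$.

### 5.1. Following the path

**Lemma 5.1.** *The complex $Y(\Delta)$ admits an angle structure. Suppose that $\Delta'$ is obtained from $\Delta$ by changing the diagonal of a quadrilateral face, and let $T$ be the abstract tetrahedron on its four vertices. Then $Y(\Delta)\cup T$ admits an angle structure, and $\Psi_{Y(\Delta)\cup T}=\Psi_{Y(\Delta')}$.*

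*Proof.* Give $K_0$ and the wedges their dihedral angles at time $0$. Give each cone $pabc$, at the edges $pa,pb,pc$, the angles of $abc$ provided by Lemma 4.3 (3). If $a$ lies on $G$, the cones contribute at $pa$ the same total angle as at time $0$. So all interior edges have total angle $2\pi$.

The total angle at the diagonal is the sum of the two angles facing it, which we can take in $(\pi,2\pi)$. It can then be completed to $2\pi$ by an angle of $T$. Finally, the diagonal is not in $G$, so its two triangles lie in the same region. Hence $Y(\Delta)\cup T$ and $Y(\Delta')$ differ by a 2–3 move, and Lemma 3.2 applies. ∎

**Lemma 5.2.** *For a suitable $H$, $\Psi_{K_0\cup E(\Delta_1)}=\Psi_{K_1\cup E(\Delta_1)}$.*

*Proof.* For each $s\in[0,1]$, choose a regular triangulation $X$ of $P_s$. For $t$ close to $s$, the complex $X$ is still geometric. It fills $P_t$, except for a thin tetrahedron over each quadrilateral whose diagonal has become concave.

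Adding those tetrahedra gives a regular triangulation of $P_t$. Indeed, for a weight close to that of $X$, the local inequalities across the interior faces of $X$ persist. Across an inner face of a thin tetrahedron, the inequality to check is $(y_\sigma,u_b)>1$, where $\sigma$ is in $X$ and $b$ is not a vertex of $\sigma$. This holds at time $s$, so it persists too.

We cover $[0,1]$ by finitely many such intervals. We then apply Lemma 4.2 (2) at $t=0$, at $t=1$, and at one time in each overlap. For a suitable $H$, we obtain a finite sequence of geometric complexes from $K_0\cup E(\Delta_0)$ to $K_1\cup E(\Delta_1)$. Each step is a 2–3, 4–4 or 2–2 move, or the addition or removal of one orbit of thin tetrahedra. The boundary of each complex is, combinatorially, a triangulation of some $\partial P_t$.

We claim that each complex $X$ of the sequence satisfies
$$\Psi_X=\Psi_{Y(\partial X)}. \tag{4}$$
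This is trivial for the first one. By Lemma 3.2, it is preserved by 2–3 and 4–4 moves.

Consider another step, between $X$ and $X'$. It changes the diagonal of a quadrilateral, with tetrahedron $T$. We can assume that either $X'=X\cup T$, or the step is a 2–2 move. In the second case, a small displacement of one orbit of sites makes the diagonal of $X$ concave. So $X\cup T$ admits an angle structure, and it differs from $X'$ by a 2–3 move.

In both cases, $\Psi_{X'}=\Psi_{X\cup T}$. By Lemma 5.1, $\Psi_{Y(\partial X')}=\Psi_{Y(\partial X)\cup T}$. Lemma 3.3 now shows that (4) holds for $X$ if and only if it holds for $X'$. For the last complex of the sequence, (4) is the statement of the lemma. ∎

### 5.2. Removing the cones and wedges

*Proof of Lemma 1.6.* By Lemmas 5.2 and 3.3, it suffices to remove the tetrahedra of $E(\Delta_1)$ in such an order that each step undoes an elementary extension. The intermediate complexes have angle structures, by restriction.

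We start with the cones. The quotient of a region by its stabilizer in $H$, completed by its puncture $p$, is a triangulated disc. The fan is a subdisc of it. We can grow this subdisc to the whole disc one triangle at a time, each new triangle meeting the previous ones in exactly one edge or in exactly two edges. We remove the cones in this order.

If the triangle $abc$ meets the previous ones in two edges, then all edges of the cone $pabc$ are already boundary edges. If it meets them only in the edge $ac$, then $pb$ is the only interior edge of the cone, and the opposite edge $ac$ disappears with it. Both are elementary extensions.

Once the cones are removed, the only edge of a wedge $pqab$ which can be interior is $pq$. The opposite edge $ab$ lies in no other tetrahedron. So the wedges can be removed in any order. ∎

This is where simplicity is essential. A bounded component of a Ford polygon would contain no fan from which to start.

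## 6. Rigidity

*Proof of Theorem 1.3.* The free triangles of $K_i$ are the triangles $vpq$, where $v$ is an endpoint of a side between $F_p$ and $F_q$. Let $\alpha^i$ be the geometric angle structure of $K_i$, and $\varphi^i$ its boundary angles. Let $x^i$ be the boundary lengths for the vectors $u_p$ and $\hat u_v$. There are two kinds of boundary edges.

- At an edge $pv$, we have $x^0_{pv}=x^1_{pv}=0$.
- At an edge $pq$, the wedges complete the angle to $2\pi$. So $\varphi^i_{pq}=2\pi-\sum\theta(e)$, where $e$ runs over the sides between $F_p$ and $F_q$. Hence $\varphi^0_{pq}=\varphi^1_{pq}$.

By Lemmas 1.6 and 1.7,
$$\Phi_{K_0}(\alpha^0,x^1)\leq\Phi_{K_1}(\alpha^1,x^1),\qquad\Phi_{K_1}(\alpha^1,x^0)\leq\Phi_{K_0}(\alpha^0,x^0).$$
The sum of the two differences is $\sum_e(\varphi^1_e-\varphi^0_e)(x^1_e-x^0_e)$, which is zero. So both inequalities are equalities. We draw two consequences from the first one.

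*The corner angles agree.* The Hessian of the volume is non-degenerate. So, for $x$ close to $x^1$, the function $\Phi_{K_1}(\cdot,x)$ has a critical point close to $\alpha^1$. The critical value is a smooth function of $x$, with gradient $\varphi^1$ at $x^1$. By Lemma 1.7, it is at least the affine function $\Phi_{K_0}(\alpha^0,x)$, with equality at $x^1$. Therefore $\varphi^0=\varphi^1$. By Section 2.1, the angle of $F_p$ at $v$ is $\pi-\varphi^i_{pv}$.

*The radii are proportional.* By Lemma 1.7 and the equality, $\alpha^0$ maximizes $\Phi_{K_0}(\cdot,x^1)$. It is therefore critical for both $x^0$ and $x^1$. By Lagrange multipliers, $x^1-x^0$ extends to a function on all edges of $K_0$ such that $X_1=X_2=X_3$ in each tetrahedron.

We apply Lemma 2.1 to this function. In a triangle $vpq$, we have $w_p=w_q=-w_v$, so $x^1_{pq}-x^0_{pq}=-2w_v$. The link of $v$ is a polygon, so $w_v$ is the same in all tetrahedra containing $v$. Hence $x^1_{pq}-x^0_{pq}$ is the same for consecutive sides of a Ford polygon. In the chart of $p$, the radius of the side is $e^{-x^i_{pq}}$.

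Corresponding components of the Ford polygons of $\Gamma_0$ and $\Gamma_1$ thus have the same corner angles, the same subtended angles and proportional radii. So they differ by a similarity which respects the labels of the sides. On a side between $F_p$ and $F_q$, the two similarities agree, because both preserve the angle around the geodesic $pq$.

Together they define an equivariant homeomorphism between the domains of discontinuity. It is conformal outside a locally finite union of circular arcs, hence conformal. It acts on the edges of $G$ as $f_1$ does, and the complement of $G$ consists of punctured discs, so it is isotopic to $f_1$. The two points of $\mathcal T_\Sigma$ are therefore equal. ∎

*Proof of Corollary 1.4.* For a Fuchsian group with $p=\infty$, the isometric discs are centered on the real line and cover it. So its Ford polygons are simple.

For a group in $\mathcal U_g$, the boundary of each component of $F_p$ has zero total rotation over a period. At a vertex of $G$ of valence $d$, the exterior angles have sum $(d-2)\pi$, by Section 2.1. Euler's formula then gives $\sum\theta(e)=(2g-1)\pi$ on each side. So the side parameter lies in $\mathcal A_g\times\mathcal A_g$.

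Let $\Gamma_n\to\Gamma\in\mathcal U_g$, with the parabolic generator normalized to $z\mapsto z+1$. Modulo translation, finitely many isometric discs cover the complement of a neighborhood of $F_\infty$. So, for large $n$, the Ford polygon of $\Gamma_n$ lies in this neighborhood.

Moreover, for large $n$, it is cut out there by those circles which meet $F_\infty$ for $\Gamma$. Otherwise we would find pairwise distinct parabolic points $q_n$, in a bounded set, whose radii for $\Gamma_n$ are bounded from below. The horoballs in the orbit of the horoball of height $1$ have disjoint interiors. So those at the $q_n$ would subconverge to a horoball based on $\Lambda$ whose interior misses all those of $\Gamma$, contradicting (1).

At a boundary point of $F_p$, the functions $z\mapsto\log(N(z),u_q)$ which realize the minimum have their gradients in strictly convex position, by Section 2.1. So there is a direction in which the function of $p$ decreases strictly with respect to all the others. This persists for $\Gamma_n$. Its Ford polygon is thus locally the epigraph of a Lipschitz function, which converges to that of $\Gamma$. It follows that $\Gamma_n\in\mathcal U_g$ for large $n$, and that the subtended angles converge.

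The side parameter is therefore continuous on the open set $\mathcal U_g$, and it is injective by Theorem 1.3. Both spaces are manifolds of dimension $12g-8$, so invariance of domain concludes the proof. ∎

## 7. Non-simplicity

We now prove Theorem 1.5. We construct a group with a short and strongly twisted separating geodesic, whose collar cannot be crossed by any Ford polygon.

*Proof of Theorem 1.5.* Since $g\geq2$, there is a simple closed curve $\gamma$ which cuts off a one-holed torus without puncture. Take a Fuchsian group in which $\gamma$ acts by $z\mapsto e^\ell z$, with $\ell$ small. By the collar lemma, the sector $A=\{1<\arg z<\pi-1\}$ projects to an embedded collar. Its other translates lie in sectors around the real axis whose angle tends to $0$ with $\ell$.

Fix a large $T$, and set
$$\tau=(2+i)T,\qquad\kappa=\frac{2\pi i}{\tau}=\frac{2\pi(1+2i)}{5T}.$$
Let $\psi(\phi)$ be equal to $i\phi$ on $[0,1]$, to $\tau+i(\phi-2\pi)$ on $[\pi-1,2\pi]$, and be affine in between. Then
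$$f(e^{s+i\phi})=e^{\kappa(s+\psi(\phi))}$$
is a quasiconformal map which fixes $0,1,\infty$ and is conformal outside $A$.

Spread its Beltrami coefficient over the translates of $A$ by the Fuchsian group, and let $f_\ell$ be the normalized solution. It conjugates the Fuchsian group to a group in $\mathcal{QF}_g$. As $\ell\to0$, the coefficients converge almost everywhere, so $f_\ell\to f$ uniformly. In the new group, $\gamma$ acts by $z\mapsto e^Lz$, where $L/\ell\to\kappa$.

For $z/q=e^{s+i\phi}$, set
$$J(z,q)=\frac{|z-q|^2}{2|z||q|}=\cosh s-\cos\phi .$$
For a parabolic point $q$, the quantity $(N(z),u_q)/|z|$ is a multiple of $J(z,q)$, by a factor which is constant on the $\gamma$-orbit of $q$. Therefore
$$z\in F_q\ \Longrightarrow\ J(z,q)\leq J(z,\gamma^nq)\ \text{ for all }n\in\mathbb Z. \tag{5}$$

For small $\ell$, we have $\cosh\operatorname{Re}L+\cos\operatorname{Im}L<2$, since $\operatorname{Im}L/\operatorname{Re}L\to2$. Hence, for all $s$,
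$$\cosh(|s|-\operatorname{Re}L)+\cos\operatorname{Im}L<\cosh s+1 .$$
By (5) with $n=\pm1$, the polygon $F_q$ misses the ray $-\mathbb R_+q$. So the principal value of $\log(z/q)$ is continuous on $F_q$.

Now let $z$ lie on $f_\ell(\partial A)$. Each parabolic point is the image under $f_\ell$ of a non-zero real number. By the formula for $f$ and by $\gamma$-invariance, for small $\ell$ its $\gamma$-orbit contains a point $q'$ with $|\log(z/q')|\leq5|\kappa|$. If $z\in F_q$, it then follows from (5) that $|\log(z/q)|=O(1/T)$. So, along a path in $F_q$ whose endpoints lie on $f_\ell(\partial A)$, the total change of $\log z$ is $O(1/T)$.

Suppose that the Ford polygons are simple. In the upper surface at infinity, the complement of $G$ is connected and dense. Since $\gamma$ separates, this complement contains a path which crosses the collar. The path has a lift which crosses $f_\ell(A)$ inside a single $F_q$.

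Along this lift, the change of $\log z$ is $\kappa(\psi(\pi-1)-\psi(1))+o(1)$ modulo $\mathbb RL$, as $\ell\to0$. Its modulus is thus at least $|\kappa|(T-\pi-2)-o(1)$. Since $|\kappa|T=2\pi/\sqrt5$, this is a contradiction when $T$ is large and $\ell$ is small. ∎
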